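\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\tk}{{}^\kappa2}
\newcommand{\tlk}{{}^{<\kappa}2}
\newcommand{\len}{\mathrm{l}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gwo}{G_{\mathrm{wo}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of the generalized $G_0$-dichotomy]{A short proof that the $G_0$-dichotomy fails for generalized Cantor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarosa and Schlicht used forcing to find a closed graph on the generalized Cantor space that violates the analogue of the $G_0$-dichotomy. We give a short elementary proof of their theorem. It consists of Zermelo's wellordering recursion and the construction of one infinite path in $G_0^\kappa$.
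\end{abstract}

\maketitle

\section{Introduction}

When can a definable graph be colored in a definable way with few colors? For analytic graphs on Polish spaces and countably many colors, the answer is the $G_0$-dichotomy of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST}: the only obstruction to a Borel coloring is a continuous homomorphism from one fixed graph $G_0$.

The definition of $G_0$ carries over to the space $\tk$ for uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, where it yields a graph $G_0^\kappa$. The dichotomy does not carry over. Answering a question of Friedman and T\"ornquist, Casarosa and Schlicht \cite[Theorem 1.1]{CS} proved the following result, for which we give a new proof.

\begin{theorem}[Casarosa--Schlicht; see Theorem \ref{main}]\label{intro}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. There is a closed graph on $\tk$ that has no $\kappa$-coloring, $\kappa$-Borel or otherwise, and receives no continuous homomorphism from $G_0^\kappa$.
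\end{theorem}

The example in \cite{CS} is Szir\'aki's graph $\Gwo$ \cite[Example 5.3.5]{SS}, which is given by end extension on the wellordered subsets of a saturated linear order. Colorings are ruled out there by a diagonal construction inside the linear order. A homomorphism is ruled out by extending it to a forcing extension, checking that it remains a homomorphism, and finding two adjacent generics whose images have the same order type.

We keep the idea of using wellorders under end extension, and change both arguments. First, we take as vertices all wellorders of subsets of $\kappa$. No saturated order is needed, and a coloring can simply be fed its own values until it has listed $\kappa^+$ distinct colors. Second, given a continuous homomorphism, we write down an infinite path in $G_0^\kappa$ along which the order types decrease. This uses no forcing, absoluteness or Baire category. The complete proof is in Section \ref{sec closed}.

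The ingredients have a history. The first argument is the recursion from Zermelo's proof of the wellordering theorem \cite{Z}. Its application to trees of wellordered sets goes back to Kurepa \cite{Ku} (see also \cite{Ka}), and it is a familiar way to bound chromatic numbers from below (see, for example, \cite{LH}). The second is closest to an argument of L\"ucke and Schlicht \cite[Lemma 2.4]{LS}, who build a descending sequence in $\omega$ steps to show that the closed set of wellorders of $\kappa$ is not a continuous image of ${}^\kappa\kappa$. Each of our steps flips the digit following a node of a dense set, as in the usual proof that $G_0$ has no countable Borel coloring \cite{KST}.

The theorem is proved in \cite{CS} for the particular graph $\Gwo$, so we also recover this form of it.

\begin{theorem}[Casarosa--Schlicht; see Theorem \ref{Gwo}]
The graph $\Gwo$ has the properties in Theorem \ref{intro}.
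\end{theorem}

This is deduced in Section \ref{sec Gwo}, which is not needed for Theorem \ref{intro}.

\section{Preliminaries}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and hence regular. We write $\len(t)$ for the length of $t\in\tlk$. The sets $N_t=\{x\in\tk\mid t\subseteq x\}$ form a base for the topology of $\tk$. Every countable subset of $\kappa$ is bounded, so prescribing countably many digits defines an open set. For $x\in\tk$ and $A\subseteq\kappa$, let $x\oplus A$ be the result of flipping the digits of $x$ at all positions in $A$.

By a \emph{graph} we mean a symmetric irreflexive relation on $\tk$. As in \cite{CS}, it is \emph{closed} if it is relatively closed in the complement of the diagonal. A \emph{homomorphism} is a map that sends edges to edges, and a \emph{$\kappa$-coloring} is a map $\tk\to\kappa$ that takes different values at adjacent points.

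Let $S\subseteq\tlk$ be any set that has at most one element of each length and is \emph{dense}, meaning that every $t\in\tlk$ has an extension in $S$. Put
\[
G_0^\kappa=\{(x,\,x\oplus\{\len(s)\})\mid s\in S,\ x\in N_s\}.
\]
(In \cite{CS}, each edge is listed in only one direction. This does not affect homomorphisms to symmetric relations.) The \emph{$G_0^\kappa$-dichotomy} for a graph $G$ asserts that $G$ has a $\kappa$-Borel $\kappa$-coloring or receives a continuous homomorphism from $G_0^\kappa$.

Let $\preceq$ be a partial order on a subset of $\tk$, with strict part $\prec$. Its \emph{comparability graph} joins $x$ and $y$ if $x\prec y$ or $y\prec x$. We call $\preceq$ \emph{closed} if it is a closed subset of $\tk\times\tk$. In that case its comparability graph is closed, being ${\preceq}\cup{\succeq}$ with the diagonal removed.

\section{A closed counterexample}\label{sec closed}

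Identify $\tk$ with the power set of $\kappa\times\kappa$ by means of a bijection between $\kappa$ and $\kappa\times\kappa$. Let $W$ be the set of all reflexive wellorders of subsets of $\kappa$, including the empty one. For $v,w\in W$, write $v\sqsubseteq w$ if $v$ is an initial segment of $w$, that is, $v\subseteq w$ and
\[
(\xi,\eta)\in w\ \text{ and }\ (\eta,\eta)\in v\quad\Longrightarrow\quad(\xi,\eta)\in v.
\]
Our graph $H$ is the comparability graph of $\sqsubseteq$.

The order $\sqsubseteq$ is wellfounded, since a proper initial segment has smaller order type. It is also closed. Indeed, if $v,w\in\tk$ and $v\not\sqsubseteq w$, then one of $v,w$ violates an axiom of linear orders, or one of them has an infinite descending sequence, or the initial segment condition fails. Each of these is witnessed by countably many digits of $v$ and $w$, and therefore persists on a neighborhood of $(v,w)$.

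\begin{proposition}\label{no coloring}
$H$ has no $\kappa$-coloring.
\end{proposition}

\begin{proof}
Given a $\kappa$-coloring $c$, we define pairwise distinct ordinals $\xi_\alpha<\kappa$ for all $\alpha<\kappa^+$, which is absurd. At stage $\alpha$, let
\[
w_\alpha=\{(\xi_\beta,\xi_\gamma)\mid\beta\leq\gamma<\alpha\}\in W
\qquad\text{and}\qquad
\xi_\alpha=c(w_\alpha).
\]
For each $\beta<\alpha$, the wellorder $w_\beta$ is a proper initial segment of $w_\alpha$. So the two are adjacent, and $\xi_\alpha\neq\xi_\beta$.
\end{proof}

To exclude homomorphisms, we need only the two properties of $\sqsubseteq$ observed above.

\begin{lemma}\label{no homomorphism}
If $\preceq$ is a closed wellfounded partial order, then there is no continuous homomorphism from $G_0^\kappa$ to its comparability graph.
\end{lemma}

\begin{proof}
Suppose that $f$ is one. We choose $t_0\subseteq t_1\subseteq\cdots$ in $\tlk$ and ordinals $\alpha_n$ with $\len(t_n)\leq\alpha_n<\len(t_{n+1})$ such that
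\begin{equation}\label{down}
f(x)\prec f(x\oplus\{\alpha_n\})\quad\text{for all }x\in N_{t_{n+1}}.
\end{equation}
Start with $t_0=\emptyset$. Given $t_n$, take $s\in S$ extending $t_n$, let $\alpha_n=\len(s)$, and write $x'=x\oplus\{\alpha_n\}$. For each $x\in N_s$, the points $x,x'\in N_s$ are adjacent in $G_0^\kappa$, so $f(x)$ and $f(x')$ are distinct and comparable. Hence the set
\[
U=\{x\in N_s\mid f(x)\prec f(x')\}=\{x\in N_s\mid f(x')\not\preceq f(x)\}
\]
contains one point of each such pair. It is open by the second description, because $f$ is continuous and $\preceq$ is closed. Choose $t_{n+1}\supsetneq s$ with $N_{t_{n+1}}\subseteq U$.

Now let $y\in\tk$ extend every $t_n$, and put
\[
x_n=y\oplus\{\alpha_m\mid m\geq n\}.
\]
Then $x_{n+1}\in N_{t_{n+1}}$, since $\alpha_m\geq\len(t_{n+1})$ for $m>n$. Moreover, $x_n=x_{n+1}\oplus\{\alpha_n\}$. So \eqref{down} gives $f(x_{n+1})\prec f(x_n)$ for all $n<\omega$, contradicting wellfoundedness.
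\end{proof}

Proposition \ref{no coloring} and Lemma \ref{no homomorphism} together prove Theorem \ref{intro}.

\begin{theorem}\label{main}
The closed graph $H$ has no $\kappa$-coloring and receives no continuous homomorphism from $G_0^\kappa$. In particular, the $G_0^\kappa$-dichotomy fails for $H$.
\end{theorem}

\begin{remark}
The proof uses only that $S$ is dense and that $\kappa$ is regular and uncountable. Uncountability is needed only to see that $\sqsubseteq$ is closed.
\end{remark}

\section{Szir\'aki's graph}\label{sec Gwo}

Let $\LL$ be a linear order on $\kappa$ such that whenever $A<_\LL B$ are sets of size less than $\kappa$, possibly empty, some point lies strictly between them. Every linear order of size $\kappa$ embeds into $\LL$, by placing its points one at a time. Identify $\tk$ with the power set of $\kappa$. Then $\Gwo$ is the comparability graph of the initial segment relation on the $\LL$-wellordered subsets of $\kappa$.

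\begin{theorem}\label{Gwo}
$\Gwo$ is closed, has no $\kappa$-coloring and receives no continuous homomorphism from $G_0^\kappa$.
\end{theorem}

\begin{proof}
The initial segment relation is wellfounded. It is closed, since its failure at $(x,y)$ is witnessed by an infinite $\LL$-descending sequence in $x$ or $y$, by a point of $x\setminus y$, or by a point of $y\setminus x$ lying $\LL$-below a point of $x$. So $\Gwo$ is closed and Lemma \ref{no homomorphism} applies.

By Proposition \ref{no coloring}, it remains to find any homomorphism from $H$ to $\Gwo$. We adapt the standard embedding of special trees into the rationals. Order the bounded subsets of $\kappa$ lexicographically, so that $p<q$ if $\min(p\triangle q)\in q$. There are $\kappa$ such sets, so this linear order has an embedding $j$ into $\LL$. For $w\in W$ and $\xi$ in the field of $w$, let
\[
q_w(\xi)=\{\eta\leq\xi\mid(\eta,\xi)\in w\},
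\]
where $\leq$ is the usual order of the ordinals. If $\xi$ strictly precedes $\zeta$ in $w$, then $q_w(\xi)\cap\zeta\subseteq q_w(\zeta)$ and $\zeta\in q_w(\zeta)\setminus q_w(\xi)$, so $q_w(\xi)<q_w(\zeta)$. Thus $j\circ q_w$ embeds $w$ into $\LL$, and its range $h(w)$ is $\LL$-wellordered. If $v$ is a proper initial segment of $w$, then $q_v$ is the restriction of $q_w$ to the field of $v$, so $h(v)$ is a proper initial segment of $h(w)$. Hence $h$, extended arbitrarily to the points outside $W$, is a homomorphism from $H$ to $\Gwo$.
\end{proof}

\section{Open questions}

Both $H$ and $\Gwo$ have vertices with $2^\kappa$ neighbors. If every vertex of a graph has at most $\kappa$ neighbors, then its components have size at most $\kappa$ and it has a $\kappa$-coloring, so nothing like Proposition \ref{no coloring} is available. Casarosa and Schlicht suggest studying locally small graphs, and they give a counterexample of this kind in $L$ \cite[Theorem 1.2]{CS}. Our argument leaves the following unanswered.

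\begin{question}
Is it consistent that, for some uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, the $G_0^\kappa$-dichotomy holds for all closed graphs on $\tk$ in which each vertex has at most $\kappa$ neighbors?
\end{question}

\begin{thebibliography}{KST99}

\bibitem[CS26]{CS}
Matteo Casarosa and Philipp Schlicht.
\newblock Failure of the $G_0$-dichotomy for generalized Cantor spaces.
\newblock Preprint, arXiv:2609.07450, 2026.

\bibitem[Kan97]{Ka}
Akihiro Kanamori.
\newblock The mathematical import of Zermelo's well-ordering theorem.
\newblock {\em Bulletin of Symbolic Logic}, 3(3):281--311, 1997.

\bibitem[KST99]{KST}
Alexander~S. Kechris, S{\l}awomir Solecki, and Stevo Todor\v{c}evi\'c.
\newblock Borel chromatic numbers.
\newblock {\em Advances in Mathematics}, 141:1--44, 1999.

\bibitem[Kur56]{Ku}
Djuro Kurepa.
\newblock Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es.
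\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 242:2202--2203, 1956.

\bibitem[LH19]{LH}
Chris Lambie-Hanson.
\newblock On the growth rate of chromatic numbers of finite subgraphs.
\newblock arXiv:1902.08177, 2019.

\bibitem[LS15]{LS}
Philipp L\"ucke and Philipp Schlicht.
\newblock Continuous images of closed sets in generalized Baire spaces.
\newblock {\em Israel Journal of Mathematics}, 209:421--461, 2015. arXiv:2302.01006.

\bibitem[SS26]{SS}
Philipp Schlicht and Dorottya Szir\'aki.
\newblock The open dihypergraph dichotomy for generalized Baire spaces and its applications.
\newblock {\em Memoirs of the European Mathematical Society}, to appear. arXiv:2301.13274.

\bibitem[Zer04]{Z}
Ernst Zermelo.
\newblock Beweis, da{\ss} jede Menge wohlgeordnet werden kann.
\newblock {\em Mathematische Annalen}, 59:514--516, 1904.

\end{thebibliography}

\end{document}
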